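\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic bundles and positive curvature]{Parabolic bundles and
Moduli: K\"ahler metrics of positive holomorphic sectional curvature}
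\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32Q10, 14H60; Secondary 53C07, 14J45}

\keywords{Parabolic bundle, moduli space, holomorphic sectional
curvature, Fano manifold}


\begin{abstract}
We study Yau's existence problem for K\"ahler metrics of positive
holomorphic sectional curvature on compact moduli spaces of stable
parabolic bundles with fixed determinant. Over a curve of genus zero or
one, every such space is shown to carry a metric of this kind, for all
ranks, flag types and weights. The proof attaches a covering of the
curve to each null direction of the curvature of the $L^2$ metric, and
then excludes these coverings by a small change of the weights. As an
application, the Fano manifold of $(m-1)$--planes in any smooth
intersection of two quadrics in $\PP^{2m+2}$ has a K\"ahler metric of
positive holomorphic sectional curvature. In genus at least two we
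obtain positivity on a Zariski open dense subset, and we prove that no
metric invariant under the $r$--torsion of the Jacobian, $r$ being the
rank, is positive everywhere.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric whose holomorphic sectional curvature is positive on
every nonzero tangent vector will be called \emph{positive}. Yau
\cite{Yau} raised several questions on the class of compact complex
manifolds which carry a positive metric. These manifolds are projective
and rationally connected, by theorems of Heier--Wong \cite{HW} and Yang
\cite{Ya}. Much less is known about existence. Besides homogeneous
examples, there are the Hirzebruch surfaces of Hitchin \cite{Hi} and the
projective bundles of Alvarez--Heier--Zheng \cite{AHZ}. Positivity
passes to smooth K\"ahler quotients, and Zhang \cite{Zh} has treated
rational surfaces and blow--ups of toric manifolds at points.

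Here we take up the question for moduli spaces of bundles on a curve.
Let $X$ be a compact connected Riemann surface of genus $g$, and let
$D\subset X$ be a finite set, possibly empty. Choose a rank $r\geq 2$, a
line bundle $L$ on $X$, a flag type at each point of $D$, and parabolic
weights $\alpha$. Let $\cM_\alpha$ be the moduli space of stable
parabolic bundles with these data and with determinant $L$. We always
assume that it is nonempty. The weights are called \emph{regular} if
every semistable parabolic bundle with these data is stable. In that
case $\cM_\alpha$ is a projective manifold. The group $J[r]$ of
$r$--torsion line bundles on $X$ acts on $\cM_\alpha$ by tensor product.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha$ be regular. Then $\cM_\alpha$ carries a $J[r]$--invariant
positive K\"ahler metric if and only if $g\leq 1$.
\end{theorem}

For $g\leq 1$ this answers the existence question, with no restriction
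on the rank, the degree, the number of points or the flag types. For
$g\geq 2$ our answer is incomplete: we do not decide whether there is a
positive metric which is not invariant.

The metric in Theorem~\ref{thm:main} is the $L^2$ metric \cite{AB} for
suitable weights close to $\alpha$. The curvature of $L^2$ metrics was
computed by Itoh \cite{It}, Zograf--Takhtajan \cite{ZT} and
Schumacher--Toma \cite{ST}; see \cite{TZ} for parabolic bundles. Their
formulas show that, over a curve, the holomorphic sectional curvature is
nonnegative. Our contribution is to describe its zeros and to remove
them. We call the weights \emph{resonant} if two weights at the same
point differ, modulo $\Z$, by $1/e$ for some integer $2\leq e\leq r$.

\begin{theorem}\label{thm:L2}
Let $\alpha$ be rational and not resonant. If $g\leq 1$, then the $L^2$
metric on $\cM_\alpha$ is positive. If $g\geq 2$, then its holomorphic
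sectional curvature is nonnegative, and it is positive on a Zariski open
dense subset.
\end{theorem}

Theorem~\ref{thm:main} has consequences in which no bundles appear.

\begin{corollary}\label{cor:examples}
The following manifolds carry positive K\"ahler metrics.
\begin{enumerate}
\item The variety $G$ of $(m-1)$--planes contained in a smooth complete
intersection of two quadrics in $\PP^{2m+2}$, where $m\geq 1$.
\item Every small $\Q$--factorial modification of the blow--up of
$\PP^n$ at $n+3$ points in linearly general position, where $n\geq 2$.
\end{enumerate}
\end{corollary}

The manifolds $G$ are Fano of dimension $2m$. They have finite
automorphism group and depend on $2m$ moduli \cite{AC}. A positive
metric on $G$ is never invariant under all automorphisms
(Proposition~\ref{pr:G}). So an obstruction by symmetry, such as the one
in Theorem~\ref{thm:main} for $g\geq 2$, does not by itself rule out
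positive metrics.

The paper is arranged as follows. Section~\ref{se:par} fixes notation
and recalls the passage from parabolic to equivariant bundles. In
Section~\ref{se:def} the $L^2$ metric is expressed through the curvature
of a universal family. Its holomorphic sectional curvature is computed
in Section~\ref{se:curv}, and the null directions are described in
Section~\ref{se:null}. Section~\ref{se:low} treats genus zero and one,
and Section~\ref{se:high} treats higher genus.

\section{Parabolic bundles and equivariant bundles}\label{se:par}

\subsection{Stability}
A quasi--parabolic bundle is a holomorphic vector bundle $E$ on $X$
together with a flag
$$
E_x=E_{x,1}\supsetneq E_{x,2}\supsetneq\dots\supsetneq
E_{x,\ell_x+1}=0
$$
for each $x\in D$. Weights are real numbers
$0\leq\alpha_{x,1}<\dots<\alpha_{x,\ell_x}<1$. The parabolic slope of a
nonzero subbundle $F\subset E$ is
$$
\mu_\alpha(F)=\frac1{\rk F}\Big(\deg F+\sum_{x,j}\alpha_{x,j}
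\dim\frac{F_x\cap E_{x,j}}{F_x\cap E_{x,j+1}}\Big).
$$
The bundle $E$ is stable (respectively, semistable) if
$\mu_\alpha(E)-\mu_\alpha(F)$ is positive (respectively, nonnegative)
for all nonzero proper subbundles $F$. The moduli space $\cM_\alpha$ is
a smooth irreducible variety \cite{MS}.

\begin{lemma}\label{le:weights}
If $\alpha$ is regular, then there are rational, regular, non--resonant
weights $\alpha'$ with $\cM_{\alpha'}=\cM_\alpha$.
\end{lemma}

\begin{proof}
As a function of the weights, $\mu_\alpha(E)-\mu_\alpha(F)$ is the sum
of a constant in $\frac1{r!}\Z$ and one of finitely many linear forms.
Hence there is an $\varepsilon>0$, independent of $E$ and $F$, such that
its value at $\alpha$ is either zero or at least $\varepsilon$ in
absolute value. For $\alpha'$ close to $\alpha$, all these values change
by less than $\varepsilon$. Therefore $\alpha$--stable bundles are
$\alpha'$--stable, and $\alpha'$--semistable bundles are
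$\alpha$--semistable. As $\alpha$ is regular, the four notions coincide,
and so do the two moduli spaces. The resonant weights lie on finitely
many affine hyperplanes, which a rational $\alpha'$ can be chosen to
avoid.
\end{proof}

\subsection{Equivariant bundles}\label{se:equiv}
From here to the end of Section~\ref{se:null}, the weights are rational.
Choose a connected Galois covering
$$
p\,:\,Y\,\longrightarrow\,X
$$
with group $\Gamma$, whose ramification indices over $D$ are divisible
by the denominators of all the weights. It may have further branch
points. Fix a $\Gamma$--invariant K\"ahler form $\omega_Y$ on $Y$. We
use the following standard facts \cite{Se, MS, Bi}.

\begin{enumerate}
\item[(a)] Parabolic bundles $E$ of the given type correspond, also in
families, to $\Gamma$--equivariant bundles $W$ on $Y$ with prescribed
isotropy representations, and $E=(p_*W)^\Gamma$. If $x=p(y)\in D$, then
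a suitable generator of the cyclic group $\Gamma_y$ acts on $W_y$ with
eigenvalues $\exp(2\pi\ii\,\alpha_{x,j})$. If $p(y)\notin D$, then
$\Gamma_y$ acts trivially on $W_y$. Fixing $\det E$ amounts to fixing
the equivariant line bundle $\det W$.
\item[(b)] If $E$ is stable, then all $\Gamma$--invariant holomorphic
endomorphisms of $W$ are scalars. Moreover $W$ has a
$\Gamma$--invariant Hermite--Einstein metric, which is unique up to a
constant factor. The induced connection on $\End W$ is flat.
\item[(c)] A neighborhood of $[E]$ in $\cM_\alpha$ is the base of a
universal equivariant deformation of $W$ with fixed determinant. The
Kodaira--Spencer map identifies $T_{[E]}\cM_\alpha$ with
$H^1(Y,\End_0W)^\Gamma$, where $\End_0$ denotes trace free
endomorphisms.
\end{enumerate}

Let $z$ be a local coordinate on $Y$, and put $dv=\ii\,dz\wedge d\ol z$.
We write a $(0,1)$--form $a\,d\ol z$ with values in $\End W$ simply as
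$a$, and set
$$
\langle a,b\rangle=\int_Y\tr(ab^*)\,dv\, .
$$
The form $a$ is harmonic if and only if $\nabla_za=0$. A harmonic form
is orthogonal to $\nabla_{\ol z}u$ for every smooth endomorphism $u$.

\begin{definition}
Identify $T_{[E]}\cM_\alpha$ with the space of $\Gamma$--invariant trace
free harmonic forms. The \emph{$L^2$ metric} is the restriction of
$\langle\ ,\ \rangle$ to this space.
\end{definition}

An element $\eta\in J[r]$ sends $W$ to $W\otimes p^*\eta$. Since $\eta$
has a flat Hermitian metric, the Hermitian bundle $\End W$ does not
change. So $J[r]$ acts by isometries of the $L^2$ metric.

\section{Deformations and the $L^2$ metric}\label{se:def}

The formulas of this section and the next are equivariant versions of
known ones. We derive them for completeness, by the method of covariant
differentiation in the base directions used in \cite{ST} and
\cite[Section 8]{BS}.

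Let $\cW\to Y\times S$ be a universal deformation as in (c), where $S$
is a polydisk with center $s_0$ and coordinates $s^i$. The line bundle
$\det\cW$ is the pullback of $\det W$ from $Y$. We give it the pullback
of the Hermite--Einstein metric of $\det W$.

\begin{lemma}\label{le:family}
After shrinking $S$, there is a smooth $\Gamma$--invariant Hermitian
metric on $\cW$ which induces the given metric on $\det\cW$ and is
Hermite--Einstein on each $Y\times\{s\}$.
\end{lemma}

\begin{proof}
Take a smooth invariant metric $h_0$ with the right determinant which is
Hermite--Einstein over $s_0$. Identify the fibers $(\cW_s,h_0)$ smoothly
with $W$ as equivariant Hermitian bundles. For an invariant trace free
self--adjoint endomorphism $u$, let $K(s,u)$ be the trace free part of
the mean curvature of the metric $h_0(e^u\cdot,\cdot)$ on $\cW_s$. Then
$e^{u/2}K(s,u)e^{-u/2}$ is again invariant, trace free and
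self--adjoint. Its derivative in $u$ at $(s_0,0)$ is a nonzero multiple
of the Laplacian of the flat bundle $\End W$. By (b), this operator is an
isomorphism between the corresponding H\"older spaces. The implicit
function theorem and elliptic regularity give the assertion.
\end{proof}

Let $\nabla$ be the Chern connection of this metric. For indices $A,B,C$
among $z$ and the $s^i$, put $F_{A\ol B}=[\nabla_A,\nabla_{\ol B}]$. Then
$F_{A\ol B}^{\,*}=F_{B\ol A}$. The Bianchi identities read
\begin{equation}\label{eq:bianchi}
\nabla_AF_{B\ol C}=\nabla_BF_{A\ol C}\, ,\qquad
\nabla_{\ol A}F_{B\ol C}=\nabla_{\ol C}F_{B\ol A}\, ,
\end{equation}
and for an endomorphism $u$ we have
\begin{equation}\label{eq:comm}
[\nabla_A,\nabla_B]u=0\, ,\qquad
[\nabla_A,\nabla_{\ol B}]u=[F_{A\ol B},u]\, .
\end{equation}
By Lemma~\ref{le:family}, $F_{z\ol z}$ is a scalar which does not depend
on $s$, and the other components of $F$ are trace free. The invariant
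forms
$$
a_i\,:=\,F_{i\ol z}
$$
represent the Kodaira--Spencer classes of the vectors
$\partial/\partial s^i$, up to a common sign.

\begin{lemma}\label{le:identities}
The forms $a_i$ and $\nabla_ka_i$ are harmonic on each fiber, and
$$
\nabla_ka_i=\nabla_ia_k\, ,\qquad
\nabla_{\ol\jmath}\,a_i=\nabla_{\ol z}F_{i\ol\jmath}\, .
$$
\end{lemma}

\begin{proof}
Both equations are cases of \eqref{eq:bianchi}. The same identities give
$\nabla_za_i=\nabla_iF_{z\ol z}=0$. Then
$\nabla_z\nabla_ka_i=\nabla_k\nabla_za_i=0$ by \eqref{eq:comm}.
\end{proof}

Consequently the $L^2$ metric has the coefficients
$G_{i\ol\jmath}=\langle a_i,a_j\rangle$.

\begin{proposition}\label{pr:kahler}
The $L^2$ metric is K\"ahler, and
\begin{equation}\label{eq:first}
\partial_kG_{i\ol\jmath}=\langle\nabla_ka_i,a_j\rangle\, .
\end{equation}
In holomorphic normal coordinates at $s_0$, all the forms $\nabla_ka_i$
vanish on $Y\times\{s_0\}$.
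\end{proposition}

\begin{proof}
The remaining term of $\partial_kG_{i\ol\jmath}$ is
$\langle a_i,\nabla_{\ol k}a_j\rangle=
\langle a_i,\nabla_{\ol z}F_{j\ol k}\rangle=0$. This proves
\eqref{eq:first}. Its right hand side is symmetric in $i$ and $k$, which
is the K\"ahler condition. In normal coordinates, $\nabla_ka_i$ is an
invariant trace free harmonic form which at $s_0$ is orthogonal to all
the $a_j$. Since these span the space of such forms, it is zero.
\end{proof}

\section{Holomorphic sectional curvature}\label{se:curv}

Let $R$ be the curvature tensor of the $L^2$ metric. For a tangent
vector $a$ we abbreviate $R(a)=R(a,\ol a,a,\ol a)$.

\begin{proposition}\label{pr:curv}
We have $R(a)\geq 0$. Equality holds if and only if $[a,a^*]=0$ at every
point of $Y$.
\end{proposition}

\begin{proof}
We may assume that $a$ has length one. Choose normal coordinates with
$a=a_1$ at $s_0$, and put $f=F_{1\ol 1}$, so that $f^*=f$. By
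Lemma~\ref{le:identities} and \eqref{eq:comm},
$$
\nabla_{\ol 1}\nabla_1a_1=\nabla_1\nabla_{\ol z}f-[f,a_1]
=\nabla_{\ol z}\nabla_1f+2[a_1,f]\, .
$$
Differentiate \eqref{eq:first}. At $s_0$ we have $\nabla_1a_1=0$, and
$\nabla_{\ol z}\nabla_1f$ is orthogonal to $a$. Therefore
\begin{equation}\label{eq:R1}
R(a)=-\partial_{\ol 1}\partial_1G_{1\ol 1}
=-2\langle[a,f],a\rangle=2\int_Y\tr\big(f\,[a,a^*]\big)\,dv\, .
\end{equation}
Next, apply $\nabla_{\ol 1}$ to the equation $\nabla_za_1=0$. Since
$F_{z\ol 1}=a_1^*$, this gives
\begin{equation}\label{eq:poisson}
-\nabla_z\nabla_{\ol z}f=[a,a^*]\, .
\end{equation}
Inserting \eqref{eq:poisson} in \eqref{eq:R1} and integrating by parts,
we obtain
$$
R(a)=2\,\|\nabla_{\ol z}f\|^2\,\geq\,0\, .
$$
If $R(a)=0$, then $\nabla_{\ol z}f=0$, and \eqref{eq:poisson} shows that
$[a,a^*]=0$. The converse follows from \eqref{eq:R1}.
\end{proof}

\section{Null directions and coverings}\label{se:null}

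A nonzero tangent vector $a$ with $R(a)=0$ will be called a \emph{null
direction}. The covering in the next statement is a normalized spectral
curve. The point is that its ramification is controlled by the weights.

\begin{theorem}\label{thm:null}
Suppose that there is a null direction at $[E]\in\cM_\alpha$. Then there
are a compact connected Riemann surface $Z$ and a holomorphic map
$q:Z\to X$, of degree $k$ dividing $r$, with the following properties.
\begin{enumerate}
\item The genus of $Z$ is greater than $g$. In particular $k\geq2$.
\item If $q$ has ramification index $e\geq2$ at a point over $x$, then
$x\in D$, and two weights at $x$ differ by $1/e$ modulo $\Z$.
\item The vector bundle $E$ is the direct image under $q$ of a vector
bundle of rank $r/k$.
\end{enumerate}
\end{theorem}

Let $a$ be the null direction. As $\nabla_za=0$, the form
$$
\varphi\,:=\,a^*dz
$$
is holomorphic. It is nonzero, $\Gamma$--invariant and trace free. By
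Proposition~\ref{pr:curv} its coefficient is a normal endomorphism at
every point. Let $k$ be the largest number of distinct eigenvalues which
$\varphi$ has at a point of $Y$.

\begin{lemma}\label{le:projectors}
Near every point of $Y$ there is a unique set $\{P_1,\dots,P_k\}$ of
nonzero, parallel, mutually orthogonal, self--adjoint projectors of $W$
such that
$$
\sum_jP_j=\mathrm{Id}\, ,\qquad \varphi=\sum_j\lambda_jP_j\, ,
$$
for some distinct holomorphic one--forms $\lambda_j$.
\end{lemma}

\begin{proof}
The set $U\subset Y$ where $\varphi$ has $k$ distinct eigenvalues has
finite complement. On a small disk in $U$ the eigenvalues $\lambda_j$
are holomorphic one--forms. As $\varphi$ is diagonalizable, its spectral
projectors are
$$
P_j=\prod_{l\neq j}\frac{\varphi-\lambda_l}{\lambda_j-\lambda_l}\, ,
$$
and so they are holomorphic. By normality they are self--adjoint and
mutually orthogonal. Hence $\nabla_zP_j=(\nabla_{\ol z}P_j)^*=0$, and
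each $P_j$ is parallel.

Now let $B$ be a disk centered at $y\notin U$ with
$B\setminus\{y\}\subset U$. The connection on $\End W$ is flat on all of
$B$, so parallel transport identifies $\End W|_B$ with
$B\times\End(W_y)$. Under this identification $\{P_1,\dots,P_k\}$ is a
finite subset of $\End(W_y)$ which is locally constant on
$B\setminus\{y\}$, and therefore constant. Thus each $P_j$ extends to a
parallel projector on $B$. The forms $\lambda_j=\tr(\varphi P_j)/\rk P_j$
are holomorphic on $B$, and the stated identities extend by continuity.
Uniqueness holds on $U$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
The graphs of the local sections $P_j$ form a compact curve $\wt Y$ in
the total space of $\End W$. The projection $\pi:\wt Y\to Y$ is an
unramified covering of degree $k$. Since $\varphi$ is invariant,
$\Gamma$ acts on $\wt Y$ by conjugation, and the $\lambda_j$ define a
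nonzero $\Gamma$--invariant holomorphic one--form on $\wt Y$. Put
$$
Z\,:=\,\wt Y/\Gamma\, ,
$$
and let $q:Z\to X$ be the induced map. It has degree $k$. The one--form
descends to a nonzero holomorphic one--form $\lambda$ on $Z$.

The sum of the projectors lying over one connected component of $Z$ is a
nonzero $\Gamma$--invariant holomorphic projector of $W$. By (b) it is
the identity. So $Z$ is connected. It follows that all the $P_j$ have
the same rank, namely $r/k$.

The equation $\tr\varphi=0$ now says that $\lambda$ lies in the kernel
of the trace map
$$
\Tr_q\,:\,H^0(Z,K_Z)\,\longrightarrow\,H^0(X,K_X)\, .
$$
This map is surjective, because $\Tr_q\circ\,q^*$ is multiplication by
$k$. As $\lambda\neq0$, we obtain (1).

To prove (2), take a point of $Z$ with ramification index $e\geq 2$, and
represent it by a projector $P\in\End(W_y)$ with $p(y)=x$. Since $\pi$
is unramified, $e$ is the index of the stabilizer of $P$ in $\Gamma_y$.
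Let $\gamma$ be the generator of $\Gamma_y$ in (a). It permutes
cyclically the $e$ mutually orthogonal subspaces
$$
V_j=\gamma^jP(W_y)\, ,\qquad j\in\Z/e\Z\, .
$$
Put $\zeta=\exp(2\pi\ii/e)$, and let $T$ be the automorphism of
$V=\bigoplus_jV_j$ which is multiplication by $\zeta^j$ on $V_j$. Then
$$
T\,(\gamma|_V)\,T^{-1}=\zeta\cdot\gamma|_V\, .
$$
So $\gamma$ has two eigenvalues on $W_y$ whose ratio is $\zeta\neq1$. By
(a), this is assertion (2).

Finally, the $P_j$ span a $\Gamma$--invariant subalgebra
$\pi_*\cO_{\wt Y}\subset\End W$. Taking invariant direct images under
$p$ makes $E$ a module over $q_*\cO_Z$. Hence $E=q_*F$ for a torsion
free sheaf $F$ on $Z$, which proves (3).
\end{proof}

\section{Genus zero and one}\label{se:low}

\begin{proof}[Proof of Theorem~\ref{thm:L2} for $g\leq1$]
Suppose that there is a null direction, and let $q:Z\to X$ be as in
Theorem~\ref{thm:null}. All its ramification indices are at most $r$.
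Since the weights are not resonant, $q$ is unramified. A connected
unramified covering of a curve of genus zero or one has the same genus
as that curve. This contradicts Theorem~\ref{thm:null}(1). By
Proposition~\ref{pr:curv}, we get $R(a)>0$ for all $a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g\leq1$]
Choose $\alpha'$ as in Lemma~\ref{le:weights}. The identification
$\cM_\alpha=\cM_{\alpha'}$ is the identity on quasi--parabolic bundles,
so it commutes with $J[r]$. The $L^2$ metric for $\alpha'$ is
$J[r]$--invariant, and we have just seen that it is positive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Casagrande \cite{Ca} proved that $G$ is isomorphic to the moduli space
of stable parabolic bundles of rank two and degree zero on $\PP^1$, with
weights $(0,\frac12)$ at the $2m+3$ points which correspond to the
singular quadrics of the pencil. Such a bundle has parabolic slope
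$(2m+3)/4$, while its line subbundles have slopes in $\frac12\Z$. So the
weights are regular, and Theorem~\ref{thm:main} gives (1).

By the work of Bauer \cite{Ba} and Mukai \cite{Mu}, see also \cite{MY},
the blow--up in (2) and all its small $\Q$--factorial modifications are
moduli spaces of parabolic bundles of rank two on $\PP^1$, with $n+3$
parabolic points and weights lying on no wall. Such weights are regular,
and (2) follows in the same way.
\end{proof}

The weights $(0,\frac12)$ are resonant, so the change of weights is
really used in the case of $G$. The next statement shows that some loss
of symmetry cannot be avoided.

\begin{proposition}\label{pr:G}
There is a holomorphic involution of $G$ which preserves no positive
K\"ahler metric.
\end{proposition}

\begin{proof}
In suitable coordinates the two quadrics are $\sum x_i^2=0$ and
$\sum c_ix_i^2=0$, with distinct $c_i$. Let $\sigma$ change the sign of
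$x_0$. A $\sigma$--invariant linear space either lies in $\{x_0=0\}$ or
contains the point $[1:0:\dots:0]$, and this point is not on the first
quadric. So the fixed locus $G^\sigma$ is the variety of $(m-1)$--planes
in a smooth intersection of two quadrics in $\PP^{2m+1}$. By a theorem
of Reid \cite{Re}, it is isomorphic to the Jacobian of a curve of genus
$m$.

The fixed locus of an isometry is totally geodesic. Hence a
$\sigma$--invariant positive metric would restrict to a positive metric
on this Jacobian. But a positive metric has positive scalar curvature,
by Berger's averaging formula \cite{Be}. This is impossible on a compact
K\"ahler manifold of positive dimension whose real first Chern class is
zero.
\end{proof}

\section{Higher genus}\label{se:high}

Throughout this section $g\geq2$.

\begin{proof}[Proof of Theorem~\ref{thm:L2} for $g\geq2$]
Nonnegativity is contained in Proposition~\ref{pr:curv}. If there is a
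null direction at $[E]$, then Theorem~\ref{thm:null} gives $E=q_*F$,
where $q:Z\to X$ is connected and unramified of degree $k$ with
$2\leq k\leq r$. There are only finitely many such coverings. If $E$ is
stable as a vector bundle, then so is $F$. The curve $Z$ has genus
$k(g-1)+1$, so the stable vector bundles which arise in this way form a
constructible set of dimension at most
$$
\frac{r^2}{k}(g-1)+1\,<\,r^2(g-1)+1\, .
$$
Its closure is thus a proper subset of the moduli space of stable vector
bundles of rank $r$ and degree $\deg L$. This subset is invariant under
tensor product with line bundles of degree zero. Hence it does not
contain the general stable bundle with determinant $L$.

The stack of quasi--parabolic bundles of the given type with determinant
$L$ is irreducible, being a product of flag bundles over the stack of
vector bundles with determinant $L$. So the points of $\cM_\alpha$ whose
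underlying bundle is stable and outside the above subset form a Zariski
open dense set. At these points there is no null direction.
\end{proof}

For $D=\emptyset$, Narasimhan and Ramanan \cite{NR} described the fixed
points of an element of order $r$ in $J[r]$ in terms of Prym varieties.
We need only the following metric statement, which holds for every $D$.

\begin{lemma}\label{le:flat}
Let $\alpha$ be rational, and let $\eta\in J[r]$ have order $r$. Every
connected component of the fixed locus of $\eta$ in $\cM_\alpha$ has
positive dimension and is flat for the $L^2$ metric.
\end{lemma}

\begin{proof}
At a fixed point there is an equivariant isomorphism
$\psi:W\to W\otimes p^*\eta$. By uniqueness of the Hermite--Einstein
metric, we may scale $\psi$ to be an isometry. It is then parallel.
Choose a unitary trivialization of $\eta^r$. By (b), $\psi^r$ is a
scalar, and we may assume that it is the identity. For $0<j<r$ we have
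$$
\tr(\psi^j)\,\in\,H^0(Y,p^*\eta^j)^\Gamma=H^0(X,\eta^j)=0\, .
$$
So, in a local flat frame of $p^*\eta$ whose $r$--th power is $1$, the
map $\psi$ is a unitary endomorphism having each $r$--th root of unity
as a simple eigenvalue.

The differential of the action of $\eta$ is conjugation by $\psi$.
Therefore the tangent space of the fixed locus consists of the invariant
trace free harmonic forms $a$ which commute with $\psi$. It contains the
forms $\psi\otimes p^*\beta$, where $\beta$ is a harmonic $(0,1)$--form
on $X$ with values in $\eta^{-1}$. Hence its dimension is at least
$h^1(X,\eta^{-1})=g-1>0$.

A form $a$ which commutes with $\psi$ is diagonal with respect to the
mutually orthogonal eigenlines of $\psi$. So $[a,a^*]=0$, and $R(a)=0$
by Proposition~\ref{pr:curv}. The fixed locus is totally geodesic, and
so its own holomorphic sectional curvature vanishes identically. A
K\"ahler metric with this property is flat.
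\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g\geq2$]
By Lemma~\ref{le:weights} we may assume that $\alpha$ is rational. Take
$\eta\in J[r]$ of order $r$, and suppose that $\omega$ is an
$\eta$--invariant positive metric. A compact manifold with a positive
metric has no nonzero holomorphic forms of positive degree \cite{Ya}.
Hence the holomorphic Lefschetz number of $\eta$ is $1$, and its fixed
locus is nonempty.

Let $A$ be a component of the fixed locus. By Lemma~\ref{le:flat} it is
a compact manifold of positive dimension whose real first Chern class is
zero. It is also totally geodesic for $\omega$, so $\omega|_A$ is
positive. As in the proof of Proposition~\ref{pr:G}, this is a
contradiction.
\end{proof}

On a Fano manifold with a K\"ahler--Einstein metric, every finite group
of automorphisms preserves some K\"ahler--Einstein metric, and any two
such metrics differ by an automorphism and a constant factor \cite{BM}.
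Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
Let $g\geq2$, let $\alpha$ be regular, and assume that $\cM_\alpha$ is
Fano. Then no K\"ahler--Einstein metric on $\cM_\alpha$ is positive.
\end{corollary}

This applies, for instance, to the moduli spaces of bundles of rank two
and odd degree in genus at least three, whose K--stability was proved by
Cheltsov and Ross \cite{CR}.

\end{document}
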